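# The Milnor–Moore and Poincaré–Birkhoff–Witt theorems in tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Milnor–Moore theorem holds in a symmetric tensor category of characteristic $p$ if and only if the category is Frobenius exact. In such categories the $p$-Jacobi identity implies the PBW theorem. For every prime $p$ we construct Lie algebras in $\mathrm{Ver}_{p^2}$ for which the PBW theorem fails, answering a question of Etingof. We also show that the monadic length of the functor of primitives is unbounded over symmetric tensor categories, and we classify the Milnor–Moore categories of Ardizzoni and Menini.

## 1. Introduction

Milnor and Moore [MM] proved that primitively generated Hopf algebras are equivalent to Lie algebras in characteristic $0$, and to restricted Lie algebras in characteristic $p$. Ardizzoni and Menini [AM] studied which monoidal categories admit such a theorem, using the monadic decomposition of the functor $P$ of primitives.

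### Previous results

The functor $P$ has monadic length at most two for vector spaces [AGM]. Using a theorem of Kharchenko [K], Ardizzoni and Menini proved a Milnor–Moore theorem for categories with a suitable monoidal functor to vector spaces of characteristic $0$. Versions for braided Hopf algebras are due to Ardizzoni [A] and Westerland [W].

In characteristic $p$, the basic symmetric tensor categories beyond supervector spaces are the Verlinde categories $\mathrm{Ver}_p\subset \mathrm{Ver}_{p^2}\subset\cdots$ of [BEO, C2]. Benson and Pevtsova [BP] introduced restricted Lie algebras in symmetric tensor categories, following Fresse [F], and showed that the Lie algebra of a group scheme is restricted.

Etingof [E] defined Lie algebras in symmetric tensor categories. He proved two PBW theorems:

* for operadic Lie algebras satisfying the $p$-Jacobi identity, when there is a fibre functor to $\mathrm{Ver}_p$;
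* for Lie algebras, when symmetric powers preserve monomorphisms.

He asked whether PBW holds for every Lie algebra in every symmetric tensor category, and whether it always follows from the $p$-Jacobi identity [E, Introduction]. Hu [H] established PBW in $\mathrm{Ver}_4^+$. In any symmetric tensor category it holds for Lie subalgebras of associative algebras that are direct summands as objects [ACEOPS, §2].

### New results

Definitions are recalled in §2.

**Theorem A.** *For a symmetric tensor category $\mathcal C$ of characteristic $p>0$, the following are equivalent.*

* (a) *$\mathcal C$ is Frobenius exact.*
* (b) *The unit $L\to Pu(L)$ is an isomorphism for every restricted Lie algebra $L$. That is, $P$ has monadic length at most one.*
* (c) *The counit $uP(H)\to H$ is an isomorphism for every primitively generated Hopf algebra $H$.*
* (d) *Every object of $\mathcal C$ has combinatorial rank at most one.*

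*In that case $u$ and $P$ are inverse equivalences between restricted Lie algebras and primitively generated Hopf algebras, and $\operatorname{gr}u(L)$ is the Nichols algebra of $L$.*

No growth condition is assumed. For categories of moderate growth, [CEO, Theorem 1.1] then shows that the Milnor–Moore theorem holds exactly when there is a fibre functor to $\mathrm{Ver}_p$.

**Theorem B.** *Let $p$ be any prime.*

1. *In a Frobenius exact category, an operadic Lie algebra satisfies PBW if and only if it satisfies the $p$-Jacobi identity.*
2. *In $\mathrm{Ver}_{p^2}$ there is a Lie algebra of finite length that does not satisfy PBW. It is even a Lie subalgebra of an associative algebra.*
3. *In $\mathrm{Ver}_{p^2}$ there is a Lie algebra of finite length that embeds in no associative algebra.*

Thus both of the questions above have negative answers, in every positive characteristic.

**Theorem C.** *The category $\mathrm{Ver}_{p^n}$ contains an object of combinatorial rank at least $n-1$. In $\mathrm{Ver}_{p^\infty}=\bigcup_n\mathrm{Ver}_{p^n}$ the functor $P$ has no monadic decomposition of finite length.*

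**Theorem D.** *Let $\mathcal M$ be an abelian monoidal category with countable coproducts, whose tensor product is exact and preserves them. Then $\mathcal M$ is a Milnor–Moore category in the sense of [AM] if and only if it is $\mathbb Q$-linear.*

Sufficiency in Theorem D is an adaptation of classical characteristic $0$ arguments. We leave open Etingof's weaker question whether the $p$-Jacobi identity implies his other identities when $\mathcal C$ is not Frobenius exact.

## 2. Conventions

The field $k$ is algebraically closed of characteristic $p>0$. A *symmetric tensor category* $\mathcal C$ is a $k$-linear abelian rigid symmetric monoidal category with $\operatorname{End}(\mathbf 1)=k$ and objects of finite length. Algebras live in $\operatorname{Ind}\mathcal C$. Tensoring with a nonzero object is exact and faithful. We use element notation as in any abelian category: elements are morphisms, which may be pulled back along epimorphisms.

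For a finite group $G$ acting on an object $M$, put $N_G=\sum_{g\in G}g$. Homology and Tate cohomology are defined using resolutions by finitely generated free modules. In particular, $\hat H^{-1}(G,M)$ and $\hat H^0(G,M)$ are the kernel and cokernel of $N_G:M_G\to M^G$.

**Frobenius exactness.** By [C1, Theorem C] and [CEO, Proposition 3.4], each of the following is equivalent to Frobenius exactness of $\mathcal C$.

* (F1) For every nonzero $y:\mathbf 1\to W$, the image of $y^{\otimes p}$ in $S^pW$ is nonzero.
* (F2) Some $k$-linear faithful exact symmetric monoidal functor from $\mathcal C$ to an abelian symmetric monoidal category splits every short exact sequence.

The functor in (F2) commutes with the functors
$$X\mapsto \ker(N_{S_p}|X^{\otimes p}),\qquad X\mapsto H_1(S_p,X^{\otimes p}).\tag{2.1}$$
So these two functors preserve epimorphisms when $\mathcal C$ is Frobenius exact.

**Nichols algebras.** The tensor algebra $T(V)$ is a Hopf algebra with $V$ primitive. The maps $N_{S_n}$ form a Hopf map from $T(V)$ to the shuffle algebra, whose coproduct is deconcatenation. The image is the *Nichols algebra* $B(V)$. It is commutative and cocommutative, $P(B(V))=V$, and $B(V\oplus W)=B(V)\otimes B(W)$. Put
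$$Q_n(V)=\ker(S^nV\to B^nV)=\hat H^{-1}(S_n,V^{\otimes n}).$$
We will use the following standard fact.

> (L) The lowest nonzero component of the kernel of a map of connected graded Hopf algebras is primitive.

Let $B_0(V)=T(V)$, and let $B_{j+1}(V)$ be the quotient of $B_j(V)$ by the ideal generated by its primitives of degree at least $2$. Kharchenko's *combinatorial rank* of $V$ is the least $j$ with $B_j(V)=B(V)$, or $\infty$ if there is none. By (L), this equality is equivalent to $P(B_j(V))=V$.

**Restricted Lie algebras.** Let $R(V)=P(T(V))$. The multilinear primitives in a free associative algebra form the Lie module $\mathrm{Lie}_n\subset kS_n$. Since invariants are left exact,
$$R_n(V)=(\mathrm{Lie}_n\otimes V^{\otimes n})^{S_n}\subset (kS_n\otimes V^{\otimes n})^{S_n}=V^{\otimes n}.$$

A *restricted Lie algebra* is an algebra $(L,\mu:R(L)\to L)$ over the monad $R$. This is the definition of [F, BP], and it gives the usual notion for vector spaces. The functor $P$ takes bialgebras to restricted Lie algebras. Its left adjoint is
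$$u(L)=T(L)/(x-\mu(x):x\in R(L)).$$

The monadic decomposition starts with $(T_0,P_0)=(T,P)$. The functor $P_{j+1}$ is the comparison functor of $(T_j,P_j)$, and $T_{j+1}$ is its left adjoint. Thus $T_1=u$. The *monadic length* is the least $j$ for which $T_j$ is fully faithful.

**Lie algebras.** We follow [E, §4]. An *operadic Lie algebra* has a skew-symmetric bracket satisfying the Jacobi identity. The free one on $V$ has components $\mathrm{FOLie}_n(V)=(\mathrm{Lie}_n\otimes V^{\otimes n})_{S_n}$. Its natural map to $T(V)$ is the norm
$$\mathrm{FOLie}_n(V)\longrightarrow R_n(V).\tag{2.2}$$
The kernel is $E_n(V)=\hat H^{-1}(S_n,\mathrm{Lie}_n\otimes V^{\otimes n})$. We have $E_n=0$ for $n<p$, and $E_p$ is additive [E, §4.5].

An operadic Lie algebra $L$ is a *Lie algebra* if the evaluation $\mathrm{FOLie}(L)\to L$ kills every $E_n(L)$. It satisfies the *$p$-Jacobi identity* if evaluation kills $E_p(L)$. It satisfies *PBW* if $S(L)\to\operatorname{gr}U(L)$ is an isomorphism.

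Lie subalgebras of associative algebras are Lie algebras. In particular, PBW implies the $p$-Jacobi identity.

## 3. Two lemmas on symmetric groups

The first lemma says that in a Frobenius exact category all obstructions come from degree $p$.

**Lemma 3.1.** *Let $\mathcal C$ be Frobenius exact, $V\in\operatorname{Ind}\mathcal C$, $n\ge2$ and $n\ne p$. Let $\mathcal H(G)$ denote either $\hat H^{-1}(G,V^{\otimes n})$ or $H_1(G,V^{\otimes n})$. Then the corestriction $\mathcal H(S_{n-1})\to\mathcal H(S_n)$ is surjective.*

*Proof.* By passing to filtered colimits we may assume $V\in\mathcal C$. Put $M=V^{\otimes n}$. Call $G\subset S_n$ *small* if the image of $\mathcal H(G)$ in $\mathcal H(S_n)$ lies in that of $\mathcal H(S_{n-1})$. Subgroups and conjugates of small groups are small. Corestriction from a subgroup of index prime to $p$ is surjective, so it suffices to find a small subgroup of such index.

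Suppose $G=G_1\rtimes G_2$. Then $\mathcal H(G)$ is the sum of the images of $\mathcal H(G_1)$ and $\mathcal H(G_2)$, provided that the relevant one of the maps
$$\ker(N_{G_2}|M)\xrightarrow{N_{G_1}}\ker(N_{G_2}|N_{G_1}M),\qquad H_1(G_2,M)\to H_1(G_2,M_{G_1})\tag{3.1}$$
is surjective. In the first case, $N_G=N_{G_2}N_{G_1}$ gives $\ker N_G=\ker N_{G_1}+\ker N_{G_2}$. In the second, use the exact sequence
$$H_1(G_1,M)\to H_1(G,M)\to H_1(G_2,M_{G_1})\to0.$$

For $G=S_a\times S_b$ with $a+b=n$ and $a,b>0$, the maps (3.1) are surjective because $\otimes$ is exact. Both factors are small, so $G$ is small. Hence every intransitive subgroup is small. If $n$ is not a power of $p$, a Sylow $p$-subgroup is intransitive, and we are done.

Otherwise $n=mp$ with $m>1$ a power of $p$, and $S_m^{\,p}\rtimes S_p$ has index prime to $p$. For this group, the maps (3.1) are obtained by applying the functors (2.1) to the epimorphisms $V^{\otimes m}\to B^mV$ and $V^{\otimes m}\to S^mV$. They are therefore surjective. The subgroup $S_m^{\,p}$ has $p$ orbits and the complement $S_p$ has $m$ orbits. Both are intransitive, so $S_m^{\,p}\rtimes S_p$ is small. ∎

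**Lemma 3.2.** *In every $\mathcal C$, the image of $R_p(V)$ in $S^pV$ is $Q_p(V)$.*

*Proof.* Primitives of degree $p$ vanish in $B(V)$, so the image lies in $Q_p(V)$.

For the converse, let $e_1,\dots,e_p\in\mathbb QS_p$ be the Eulerian idempotents [R, Chapter 3]. They are orthogonal with sum $1$, the idempotent $e_1$ projects onto primitives, and $e_p=N_{S_p}/p!$. The $a$-th convolution power of the identity is $\sum_j a^je_j$, and it lies in $\mathbb ZS_p$.

Take $a$ to be a primitive root modulo $p$. Lagrange interpolation shows that $e_j\in\mathbb Z_{(p)}S_p$ for $1<j<p$. Hence $e=e_1+e_p$ lies in $\mathbb Z_{(p)}S_p$. It has augmentation $1$, since $ee_p=e_p$.

For $0<i<p$, the coproduct component $\Delta_{i,p-i}$ is a sum of $\binom pi$ permutations and kills $e_1$. Thus
$$\Delta_{i,p-i}\,e=\frac{N_{S_p}}{i!\,(p-i)!}.$$
Reduce this identity modulo $p$. If $x\in V^{\otimes p}$ and $N_{S_p}x=0$, then $ex$ is primitive and has the same image as $x$ in $S^pV$. ∎

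## 4. The Milnor–Moore theorem

We prove all implications of Theorem A except (d)⇒(a).

**(a)⇒(d).** Commutators are primitive, so $B_1(V)$ is a quotient of $S(V)$. By Lemma 3.2 the quotient map kills $Q_p(V)$. By Lemma 3.1, $Q_n(V)=Q_{n-1}(V)\cdot V$ for $n\ge2$, $n\ne p$. Since $Q_1(V)=0$, all $Q_n(V)$ are killed, and $B_1(V)=B(V)$.

**(b)⇒(d) and (c)⇒(d).** Give $V=P(B(V))$ its induced restricted structure, which is the projection $R(V)\to V$. Then $u(V)=B_1(V)$. Each of (b) and (c) now gives $B_1(V)=B(V)$.

**(d)⇒(b) and (c).** Condition (d) extends to ind-objects by filtered colimits. The next lemma uses rank one in the same way as [A].

**Lemma 4.1.** *Assume (d). Let a bialgebra $H$ be generated by a restricted subalgebra $L\subset P(H)$, and set $F_nH=(\mathbf 1+L)^n$. Then $\operatorname{gr}H=B(L)$ and $P(H)=L$.*

*Proof.* For $n\ge2$, the image of $R_n(L)$ in $H$ lies in $L\subset F_{n-1}H$. So the surjective Hopf map $T(L)\to\operatorname{gr}H$ factors through $B_1(L)=B(L)$. It is injective in degree one, so $B(L)\cong\operatorname{gr}H$ by (L).

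Leading terms of primitives of $H$ are primitive in $B(L)$. Hence $P(H)\subset F_1H\cap\ker\varepsilon=L$. ∎

Let $(L,\mu)$ be a restricted Lie algebra. We show that $L\to u(L)$ is injective.

Put $T=T(L)$, $\Phi=P(T)=R(L)$ and $I=\ker\mu$. The map $\mu$ is a morphism of restricted Lie algebras and is the identity on $L\subset\Phi$. So $\Phi=I\oplus L$ as objects, and $I$ is both a restricted subalgebra and a Lie ideal. Thus $IT$ is a two-sided ideal and $u(L)=T/IT$.

Let $K\subset T$ be the subalgebra generated by $I$, with augmentation ideal $K^+$. Filter $K$ by powers of $I$, and $T$ by powers of $\Phi$. By Lemma 4.1,
$$\operatorname{gr}K=B(I),\qquad \operatorname{gr}T=B(\Phi)=B(I)\otimes B(L).$$
So $\operatorname{gr}T$ is a free $\operatorname{gr}K$-module. Consequently the filtered bar complex
$$K^+\otimes K^+\otimes T\longrightarrow K^+\otimes T\xrightarrow{\ d\ }T$$
has associated graded exact in the middle.

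Suppose $x\in F_m(K^+\otimes T)$ with $m>1$ and $dx\in F_1T$. The leading term of $x$ is a cycle, hence a boundary. We can therefore lower $m$ without changing $dx$. This proves
$$IT\cap F_1T=d\,F_1(K^+\otimes T)=I.$$
Hence $L\cap IT=0$, as required.

Lemma 4.1 now applies to $u(L)$. It gives (b) and $\operatorname{gr}u(L)=B(L)$. If $H$ is primitively generated and $L=P(H)$, the same lemma shows that $u(L)\to H$ is an isomorphism on associated graded objects. This gives (c). ∎

As an application, the classical description of group schemes of height one extends to $\mathrm{Ver}_p$. A finite group scheme there is given by a commutative Hopf algebra $\mathcal O$ of finite length. Say it has *height at most one* if its augmentation ideal $\mathfrak m$ is nilpotent and $x^p=0$ for all $x:\mathbf 1\to\mathfrak m$.

**Corollary 4.2.** *The functor $\mathrm{Lie}$ is an equivalence from finite group schemes of height at most one in $\mathrm{Ver}_p$ to restricted Lie algebras of finite length.*

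*Proof.* The category is semisimple, and $S^pX=0$ for each simple $X\not\cong\mathbf 1$ [E]. So for $V\in\mathrm{Ver}_p$ the algebra $B(V)$ has finite length, and $Q_p(V)$ is spanned by the $x^p$ with $x:\mathbf 1\to V$. It remains to show that $\mathcal O$ has height at most one exactly when $\mathcal O^*$ is primitively generated.

Assume height at most one, and put $V=\mathfrak m/\mathfrak m^2$. Then $\operatorname{gr}\mathcal O$ is a quotient of $S(V)/(Q_p(V))=B(V)$, so it equals $B(V)$ by (L). Its dual $B(V^*)$ is generated by $V^*=P(\mathcal O^*)$. Hence so is $\mathcal O^*$.

Conversely, let $\mathcal O^*$ be a quotient of some $T(L)$. Then it is connected, so $\mathfrak m$ is nilpotent. The $p$-fold reduced coproduct on $L^{\otimes n}$ is a sum over surjections $\{1,\dots,n\}\to\{1,\dots,p\}$. The group $S_p$ permutes these freely, so the coproduct lands in the image of $N_{S_p}$. Dually, multiplication kills $Q_p(\mathfrak m)$. ∎

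## 5. Necessity of Frobenius exactness

For a Hopf surjection $\pi:H\to D$, call $x\in H$ *coinvariant* if $(1\otimes\pi)\Delta x=x\otimes1$. The next lemma is the freeness argument of [MM], arranged to avoid splittings.

**Lemma 5.1.** *Let $H$ be a connected graded commutative and cocommutative Hopf algebra with components in $\mathcal C$.*

1. *If $A\subset H$ is a graded Hopf subalgebra, the coinvariants of $H\to H/A^+H$ are $A$.*
2. *If a graded Hopf surjection $H\to D$ has coinvariants $A$, then $D=H/A^+H$.*

*Proof.* (1) Put $\bar H=H/A^+H$ and $G^i=A_{\ge i}H$. The coaction $H\to H\otimes\bar H$ is $A$-linear. So multiplication gives surjections of $\bar H$-comodules
$$A_i\otimes\bar H\to G^i/G^{i+1}.$$
The lowest component of the kernel is coinvariant, so it lies in $A_i\otimes\mathbf 1$. There the map is injective, since $G^{i+1}$ vanishes in degree $i$. These maps are therefore isomorphisms.

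It follows that the coinvariants of $G^i/G^{i+1}$ lie in degree $i$. Thus the coinvariants of $H_n$ lie in $G^n\cap H_n=A_n$.

(2) Apply (1) to the graded duals $D^*\subset H^*$. The corresponding quotient of $H^*$ is $A^*$. Now dualize back. ∎

**Proposition 5.2.** *Let $h\ge2$ and let $y:\mathbf 1\to W$ be nonzero. Suppose $y^{\otimes m}$ lies in the image of $N_{S_m}$ for all $m<p^h$. Then $Y=\operatorname{coker}y$ has combinatorial rank at least $h-1$.*

*Proof.* Regard $B(W)$ as a subalgebra of the shuffle algebra. Let $A$ be the Hopf subalgebra of coinvariants of $B(W)\to B(Y)$. An element of $A_m$ is symmetric and lies in $W^{\otimes(m-1)}\otimes y$, so it lies in the line $y_m:=y^{\otimes m}$. Hence $A$ is a Hopf subalgebra of the ordinary divided power algebra $\bigoplus_m ky_m$. By hypothesis it contains $y_m$ for $m<p^h$.

For $1\le j<h$ put
$$H_j=B(W)/(y_m:0<m<p^j).$$
The image of $y_{p^j}$ in $H_j$ is primitive. It is nonzero, since otherwise $y_{p^j}$ would be coinvariant for $B(W)\to H_j$, contrary to Lemma 5.1(1).

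We claim that this element spans the primitives of $H_j$ of degree at least $2$. Such primitives vanish in $B(Y)$, so they are coinvariant for $H_j\to B(Y)$. Let $A'$ be the image of $A$ in $H_j$. By Lemma 5.1(2), $B(Y)=H_j/A'^+H_j$. By Lemma 5.1(1), the primitives in question lie in $A'$. The graded dual of $A'$ is a graded Hopf subquotient of $k[x]$, so it is generated by one element. Thus $\dim P(A')\le1$, which proves the claim.

Now $H_1$ is a quotient of $T(Y)=B_0(Y)$. By the claim and induction, $H_j$ is a quotient of $B_{j-1}(Y)$. The map $H_{h-1}\to B(Y)$ is not injective, so $B_{h-2}(Y)\ne B(Y)$. ∎

Let $C_n\subset S_n$ be generated by the cyclic shift.

**Lemma 5.3.** *If $\mathcal C$ is not Frobenius exact, there is a nonzero $y:\mathbf 1\to W$ such that $y^{\otimes n}$ lies in the image of $N_{C_n}$ for every power $n$ of $p$.*

*Proof.* By (F1), there is a nonzero $y_0:\mathbf 1\to W_0$ such that $v_0=y_0^{\otimes p}$ vanishes in the $S_p$-coinvariants. By transfer it vanishes in the $C_p$-coinvariants. So $gw_0=w_0+v_0$ for some $w_0$, where $g$ generates $C_p$. Then
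$$N_{C_p}\big(w_0^{\otimes(p-1)}\big)=\sum_{i\in\mathbb F_p}(w_0+iv_0)^{\otimes(p-1)}=-v_0^{\otimes(p-1)}.$$
Thus, for $y_1=y_0^{\otimes(p-1)}$, the element $y_1^{\otimes p}$ is a $C_p$-norm.

Let $n=pm$ be a power of $p$, let $g$ generate $C_n$, and put $t=g-1$. Then $N_{C_n}=t^{n-1}$, and the norm of $\langle g^m\rangle$ is $t^{n-m}$. Group the tensor factors into $\langle g^m\rangle$-orbits. The first paragraph then shows that $v=y_1^{\otimes n}$ equals $t^{n-m}w$ for some $w$.

Put $w'=t^{n-2m+1}w$. Then $t^{m-1}w'=v$ and $t^mw'=0$, so $g^m$ fixes $w'$. For the diagonal action,
$$t^{n-1}(w'\otimes w)=t^{m-1}(w'\otimes v)=v\otimes v.$$
Hence $y=y_1\otimes y_1$ works for all $n$. ∎

**Proof of (d)⇒(a).** Suppose (d) holds and $\mathcal C$ is not Frobenius exact. Take $y$ as in Lemma 5.3, with dual $\pi:X=W^*\to\mathbf 1$. Consider the Hopf map $T(\pi):T(X)\to k[x]$.

This map kills $R_n(X)$ for every $n\ge2$. If $n$ is not a power of $p$, that is because $x^n$ is not primitive. If $n$ is a power of $p$, then $\pi^{\otimes n}$ kills $\ker N_{C_n}$, by the dual of Lemma 5.3. Moreover $R_n(X)\subset\ker N_{C_n}$, because the sum of cyclic rotations kills commutators, and hence kills $\mathrm{Lie}_n$.

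By (d), $T(\pi)$ therefore factors through $B(X)$. So $\pi^{\otimes m}$ kills $\ker N_{S_m}$ for all $m$. Dually, $y^{\otimes m}$ lies in the image of $N_{S_m}$ for all $m$. By Proposition 5.2, $\operatorname{coker}y$ has infinite rank, contradicting (d). This completes the proof of Theorem A. ∎

## 6. The obstruction to PBW

We give a homological form of the familiar proof of PBW by the Coxeter presentation of $S_n$.

The construction applies to an operadic Lie algebra $L$ in $\operatorname{Ind}\mathcal C$. It also applies to a *symmetric braided Lie algebra* [AM] in a category $\mathcal M$ as in Theorem D. This is an object $L$ with an involutive Yang–Baxter operator and a compatible skew-symmetric bracket satisfying the Jacobi identity. In both cases $S_n$ acts on $L^{\otimes n}$, and the usual multilinear calculations are valid.

Let $s_i$ and $b_i$ be the transposition and the bracket in positions $i,i+1$. Let $U_n$ be the quotient of $\bigoplus_{j\le n}L^{\otimes j}$ by the images of all the maps $1-s_i-b_i$ on $L^{\otimes j}$, $j\le n$. Then $U(L)=\varinjlim U_n$.

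On $D_n=L^{\otimes n}\oplus U_{n-1}$ define
$$\sigma_i(x,a)=(s_ix,\ a+b_ix).$$
These operators satisfy the Coxeter relations:

* Skew-symmetry gives $\sigma_i^2=1$.
* For $|i-j|>1$, both $b_i(1-s_j)$ and $b_j(1-s_i)$ equal, in $U_{n-1}$, the map that takes both brackets. So $\sigma_i$ and $\sigma_j$ commute.
* On adjacent factors $x\otimes y\otimes z$, the two sides of the braid relation differ in $U_{n-1}$ by $[[x,y],z]+[[y,z],x]+[[z,x],y]=0$.

So $D_n$ is an $S_n$-equivariant extension of $L^{\otimes n}$ by $U_{n-1}$, with trivial action on $U_{n-1}$. Its coinvariants are $U_n$. We obtain an exact sequence, natural in $L$:
$$H_1(S_n,L^{\otimes n})\xrightarrow{\ \delta_n\ }U_{n-1}\to U_n\to S^nL\to0.\tag{6.1}$$
If all $\delta_n$ vanish, then $L$ satisfies PBW.

**Proof of Theorem B(1).** Let $L$ satisfy the $p$-Jacobi identity. For $n<p$ the source of $\delta_n$ is zero.

Next consider $n=p$. Let $\mathfrak F=\mathrm{FOLie}(L)$, graded with $L$ in weight one. Let $J\subset U_{p-1}(\mathfrak F)$ be the image of $H_1(S_p,L^{\otimes p})$ under the map $\delta_p$ of $\mathfrak F$. It has weight $p$ and vanishes in $U_p(\mathfrak F)$.

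The quadratic defining relations are primitive. So the reduced coproduct induces a map
$$U_p(\mathfrak F)^+\to U_{p-1}(\mathfrak F)\otimes U_{p-1}(\mathfrak F).$$
Hence $J$ is primitive in the coalgebra $U_{p-1}(\mathfrak F)$. This coalgebra has associated graded $\bigoplus_{j<p}S^j\mathfrak F$. There are no primitives in degrees $1<j<p$, because $\Delta_{1,j-1}$ followed by multiplication is $j$. Thus $J\subset\mathfrak F_p$.

Since $J$ vanishes in $U(\mathfrak F)=T(L)$, we have $J\subset E_p(L)$. Naturality for $\mathfrak F\to L$ and the $p$-Jacobi identity now give $\delta_p=0$ for $L$.

Finally let $n>p$. Right multiplication $D_{n-1}\otimes L\to D_n$ is an $S_{n-1}$-equivariant map of extensions. So the composite of $\delta_n$ with corestriction from
$$H_1(S_{n-1},L^{\otimes n})=H_1(S_{n-1},L^{\otimes(n-1)})\otimes L$$
factors through $\delta_{n-1}\otimes L$. That map is zero by induction. The corestriction is surjective by Lemma 3.1, so $\delta_n=0$. ∎

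**Proof of Theorem D.** By definition, $\mathcal M$ is a Milnor–Moore category if $L\to PU(L)$ is an isomorphism for every symmetric braided Lie algebra $L$.

Suppose $\mathcal M$ is $\mathbb Q$-linear. Then every $\delta_n$ vanishes, and symmetrization splits (6.1). Thus
$$U(L)=\bigoplus_{n\ge0}(L^{\otimes n})^{S_n}.$$
Let $\psi$ be the coproduct followed by multiplication. On $L^{\otimes n}\subset T(L)$ it is a sum of $2^n$ permutations, so it acts by $2^n$ on the $n$-th summand of $U(L)$. It acts by $2$ on primitives, and $\psi-2$ is invertible on the sum of the summands with $n\ne1$. Hence $PU(L)=L$.

Conversely, suppose a prime $p$ is not invertible on $\mathbf 1$, and put $X=\mathbf 1/p\mathbf 1$. If $X$ were zero, $p$ would be surjective on every object. Applying this to $\ker(p|\mathbf 1)$ would show that $p$ is invertible on $\mathbf 1$. So $X\neq0$. Also $X\otimes X\cong X$, so $X^{\otimes p}\ne0$.

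Give $X$ the identity Yang–Baxter operator and the zero bracket. Then $U(X)=T(X)$. On $X^{\otimes p}$ we have $\Delta_{i,p-i}=\binom pi=0$ for $0<i<p$. So $X^{\otimes p}$ is primitive, and $X\to PU(X)$ is not an isomorphism. ∎

## 7. Higher Verlinde categories

### 7.1. Computing with $SL_2$

Let $\mathsf L_i$ and $\mathsf T_i$ be the simple and the indecomposable tilting $SL_2$-modules of highest weight $i$. Put $\mathrm{St}_j=\mathsf T_{p^j-1}$ and $\mathrm{St}=\mathrm{St}_1$. A superscript $(j)$ denotes a Frobenius twist. We use the following standard facts [J, II.3 and II.E].

* Tilting modules are closed under tensor products and summands, and extensions between them split.
* $\mathsf L_i=\mathsf T_i=S^i(k^2)$ for $i<p$.
* $\mathsf L_{\sum a_ip^i}=\bigotimes_i\mathsf L_{a_i}^{(i)}$ for $0\le a_i<p$, and $\mathrm{St}_j=\bigotimes_{i<j}\mathrm{St}^{(i)}$.
* For $a<p$, the module $\mathsf L_a\otimes\mathrm{St}$ is a sum of modules $\mathsf T_b$ with $p-1\le b\le2p-2$. For such $b$, we have $\mathsf T_b\otimes\mathsf T_c^{(1)}=\mathsf T_{b+pc}$.

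By [BEO], there is a $k$-linear symmetric monoidal functor $\Sigma_n$ from tilting modules to $\mathrm{Ver}_{p^n}$ such that $\Sigma_n\mathsf T_i=0$ exactly when $i\ge p^n-1$. Also, $\mathrm{Ver}_{p^n}$ is a symmetric tensor subcategory of $\mathrm{Ver}_{p^{n+1}}$.

We use the device, familiar from [BEO], of tensoring with a Steinberg module. The facts above show that $\mathsf L_i\otimes\mathrm{St}_{n-1}$ is tilting for $i<p^n$. By induction on length, so is $M\otimes\mathrm{St}_{n-1}$ for every finite-dimensional $M$ with weights less than $p^n$. Short exact sequences of such modules therefore split after tensoring with $\mathrm{St}_{n-1}$. Consequently
$$\Psi_n(M)=\Sigma_n(M\otimes\mathrm{St}_{n-1})$$
is an **exact** functor on modules with weights less than $p^n$. For tilting $M$ it equals $\Sigma_nM\otimes\Sigma_n\mathrm{St}_{n-1}$, and the second factor is nonzero.

**Lemma 7.1.** *Let $n\ge 2$, $X_j=\Sigma_{j+1}\mathrm{St}$ and $X=X_1\otimes\cdots\otimes X_{n-1}\in\mathrm{Ver}_{p^n}$. If $m<p^n$, $G\subset S_m$ and $M$ is any $G$-object, then $\hat H^*(G,M\otimes X^{\otimes m})=0$.*

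*Proof.* We follow the usual proof of Chouinard's theorem. By transfer and induction, we may assume that $G$ is a nontrivial $p$-group and that the result holds for its proper subgroups.

For each maximal subgroup $G'$, the exact sequence
$$0\to k\to k[G/G']\to k[G/G']\to k\to0$$
defines a Bockstein class in $H^2(G,k)$. By Shapiro's lemma, it acts invertibly on $\hat H^*(G,M\otimes X^{\otimes m})$. Let $\beta$ be the product of all these classes. It suffices to show that $\beta$ acts nilpotently.

If $G$ is not elementary abelian, Serre's theorem [S] says that some product of these classes is zero. So $\beta$ is nilpotent.

Otherwise choose a $G$-orbit $O\subset\{1,\dots,m\}$ of size $p^j$ with $1\le j<n$. The group $G$ permutes the tensor basis of $\mathrm{St}^{\otimes O}$ formed from a weight basis of $\mathrm{St}$. The class $\beta$ kills the Tate cohomology of each nontrivial orbit of basis vectors. The fixed basis vectors are the $v^{\otimes O}$.

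Hence the character of $\beta\hat H^i(G,\mathrm{St}^{\otimes O})$ is a multiple of that of $\mathrm{St}^{(j)}$. All its composition factors are therefore $\mathrm{St}^{(j)}$, and
$$\Psi_{j+1}(\mathrm{St}^{(j)})=\Sigma_{j+1}\mathrm{St}_{j+1}=0.$$
The weights of $\mathrm{St}^{\otimes O}$ are less than $p^{j+1}$. By exactness of $\Psi_{j+1}$, the class $\beta$ kills $\hat H^*(G,X_j^{\otimes O})$.

Finally, $M\otimes X^{\otimes m}=X_j^{\otimes O}\otimes M'$ for a $G$-object $M'$. Since $G$ is a $p$-group, $M'$ has a finite filtration with trivial action on the quotients. So $\beta$ acts nilpotently. ∎

**Proof of Theorem C.** We may assume $n\ge2$. Take $X$ from Lemma 7.1, put $W=X\otimes X^*$, and let $y:\mathbf 1\to W$ be the coevaluation. Then $\hat H^0(S_m,W^{\otimes m})=0$ for $m<p^n$, so $y^{\otimes m}$ is a norm. By Proposition 5.2, $\operatorname{coker}y$ has rank at least $n-1$.

It remains to recall why the monadic length bounds the rank (compare [AM2]). Put $G_j=T_jP_j$, with counit $\epsilon_j$. By Beck's construction, $G_{j+1}H$ is the coequalizer of
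$$G_j\epsilon_j,\ \epsilon_jG_j:\ G_jG_jH\rightrightarrows G_jH.$$
The source is a quotient of $T(P(G_jH))$. So the coequalizer identifies the inclusion $P(G_jH)\subset G_jH$ with the composite $P(G_jH)\to P(H)\to G_jH$.

For $H=B(V)$, induction gives $G_jH=B_j(V)$. If $T_j$ is fully faithful, then $P_j\epsilon_j$ is invertible, so $P(B_j(V))=V$. Every object would then have rank at most $j$, which is false in $\mathrm{Ver}_{p^\infty}$. ∎

### 7.2. A Lie algebra without PBW

From now on put $q=p^2$, $\Sigma=\Sigma_2$, $\Psi=\Psi_2$ and $X=\Sigma\,\mathrm{St}$.

Let $V=k^2$ have weight basis $x,y$, with $x$ of weight $1$. Let $\omega$ be the alternating form with $\omega(x,y)=1$. Define an ordinary Lie algebra with $SL_2$-action by
$$\mathfrak g_0=V\oplus\bigoplus_{i=0}^{p-2}(S^iV)z,\qquad [v,w]=\omega(v,w)z,\quad [v,fz]=(vf)z,\quad [fz,f'z]=0.$$
Here $fz=0$ if $\deg f>p-2$. The Jacobi identity follows from $\omega(v,w)u+\omega(w,u)v+\omega(u,v)w=0$.

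Grade $\mathfrak g_0$ by $\deg V=1$ and $\deg z=2$. Its top component $Z_0=(S^{p-2}V)z$ is central and has degree $p$. All components are tilting, so we can put
$$\mathfrak g=\Sigma\mathfrak g_0,\qquad Z=\Sigma Z_0.$$

**$\mathfrak g$ embeds in an associative algebra.** Let $I\subset T(V)$ be the commutator ideal, and put
$$A_0=T(V)/\big(I\cdot V+T^{>p}(V)\big)=k\oplus\bigoplus_{i=0}^{p-1}S^iV\otimes V.$$
The assignments $v\mapsto v$ and $fz\mapsto f\cdot(xy-yx)=fx\otimes y-fy\otimes x$ define an injective equivariant Lie map $\mathfrak g_0\to A_0$.

Both modules are tilting, with weights at most $p<q$. Since $\Psi$ is exact, $\mathfrak g\to\Sigma A_0$ is injective. In particular, $\mathfrak g$ is a Lie algebra.

**Proposition 7.2.** *The multiplication map $S^pZ\to U(\mathfrak g)$ kills a nonzero subobject of $Q_p(Z)$.*

*Proof. Step 1: the degree $q$ part of $U(\mathfrak g)$.* In $T(\mathfrak g_0)_q$ the highest weight is $q$, and its weight space is spanned by $x^{\otimes q}$. So
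$$T(\mathfrak g_0)_q=\mathsf T_q\oplus M,$$
where $x^{\otimes q}\in\mathsf T_q$ and $M$ is tilting with weights less than $q$. Note that $\Sigma\mathsf T_q=0$.

The defining relations are given by a map $\mathfrak g_0\otimes\mathfrak g_0\to T(\mathfrak g_0)$. On $V\otimes V$ this map factors through $\omega:V\otimes V\to k$. The map $\Sigma\omega$ is surjective, by exactness of $\Psi$. We may therefore replace the summand $V\otimes V$ by $k$, in degree $2$, in the presentations of both $U(\mathfrak g_0)$ and $U(\mathfrak g)$.

In degree $q$ we obtain a map of tilting modules $r:M'\to\mathsf T_q\oplus M$ with
$$U(\mathfrak g_0)_q=\operatorname{coker}r,\qquad U(\mathfrak g)_q=\operatorname{coker}\Sigma r.$$
After the replacement, $M'$ has weights less than $q$. Let $D$ be the cokernel of the component $M'\to M$ of $r$. Exactness of $\Psi$ gives
$$D=U(\mathfrak g_0)_q/\operatorname{im}(\mathsf T_q),\qquad U(\mathfrak g)_q\otimes X=\Psi(D).$$

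The weights of $Z_0^{\otimes p}$ are also less than $q$. Hence $S^pZ\otimes X=\Psi(S^pZ_0)$ and $Q_p(Z)\otimes X=\Psi(Q_p(Z_0))$. The multiplication map, tensored with $X$, is $\Psi$ of the multiplication map $S^pZ_0\to D$.

*Step 2: a computation in $U(\mathfrak g_0)$.* Jacobson's formula gives, for $\lambda\in k$,
$$(x+\lambda y)^p=x^p+\lambda^py^p+\sum_{i=1}^{p-1}\lambda^ic_i,$$
where $c_i\in Z_0$ and $c_1=(\operatorname{ad}x)^{p-1}y=x^{p-2}z\ne0$. All terms on the right are central, because $(\operatorname{ad}x)^p=(\operatorname{ad}y)^p=0$. Therefore
$$(x+\lambda y)^q=x^q+\lambda^qy^q+\sum_{i=1}^{p-1}\lambda^{ip}c_i^p.$$

The image of $\mathsf T_q$ is an $SL_2$-submodule containing $x^q$. So it contains every $(x+\lambda y)^q$. Since $k$ is infinite, it contains $c_1^p$.

The submodule $Q_p(Z_0)\subset S^pZ_0$ consists of the $p$-th powers, and is the simple module $\mathsf L_{p-2}^{(1)}$. Its nonzero element $c_1^p$ vanishes in $D$. Hence all of $Q_p(Z_0)$ vanishes in $D$.

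*Step 3: this relation survives in $\mathrm{Ver}_{p^2}$.* By Steps 1 and 2, $Q_p(Z)$ vanishes in $U(\mathfrak g)$. But
$$Q_p(Z)\otimes X=\Sigma\big(\mathsf L_{p-2}^{(1)}\otimes\mathrm{St}\big)=\Sigma\,\mathsf T_{p^2-p-1}\ne0.\qquad∎$$

Since $Z$ is a direct summand of the object $\mathfrak g$, the object $S^pZ$ is a direct summand of $S^p\mathfrak g$. So $S^p\mathfrak g\to\operatorname{gr}_pU(\mathfrak g)$ is not injective. This proves **Theorem B(2)**.

For $p=2$, the algebra $\mathfrak g$ is the Heisenberg algebra on the generating object of $\mathrm{Ver}_4$. The proposition says that its central element satisfies $z^2=0$ in $U(\mathfrak g)$.

### 7.3. A Lie algebra that embeds in no associative algebra

We glue $\mathfrak g$ along $Z$ to an algebra in which the $p$-th powers from $Z$ are forced to equal nonzero brackets.

Put $Y=Z\otimes X\otimes X^*$. Embed $Z$ in $Y$ by coevaluation, and let $\bar Y=Y/Z$. By Lemma 7.1, $\mathrm{Lie}_p\otimes Y^{\otimes p}$ has zero Tate cohomology. So (2.2) gives
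$$E_p(Y)=0,\qquad \mathrm{FOLie}_p(Y)\cong R_p(Y).\tag{7.1}$$

Let $\mathfrak f=\mathrm{FOLie}(\bar Y)/\mathrm{FOLie}_{>p}(\bar Y)$ and $\mathfrak h=Y\oplus\mathfrak f_{\ge2}$. Define the bracket on $\mathfrak h$ by projecting both arguments to $\mathfrak f$ and taking their bracket in $\mathfrak f_{\ge2}$. Then $\mathfrak h$ is an operadic Lie algebra in which $Z$ is central.

Let $L$ be the quotient of $\mathfrak g\times\mathfrak h$ that identifies the two central copies of $Z$. As an object,
$$L=\mathfrak g_{<p}\oplus Y\oplus\mathfrak f_{\ge2}.$$

**$L$ is a Lie algebra.** All brackets of length greater than $p$ vanish, so only $E_p$ needs checking. By additivity we may treat the three summands separately. The first lies in the Lie algebra $\mathfrak g$. For the second, $E_p(Y)=0$. On the third, all brackets of length $p$ vanish by degree.

**$L\to U(L)$ is not injective.** Using (7.1), define
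$$\theta:R_p(Z)\hookrightarrow R_p(Y)\cong\mathrm{FOLie}_p(Y)\to\mathrm{FOLie}_p(\bar Y)\subset L.$$
The last map is evaluation of brackets in $L$. So the composite of $\theta$ with $L\to U(L)$ is multiplication on $R_p(Z)\subset Z^{\otimes p}$. It factors as
$$R_p(Z)\to Q_p(Z)\to U(\mathfrak g)\to U(L).$$
The middle map is zero by the proof of Proposition 7.2. It remains to show that $\theta\ne0$.

Let $\Lambda=\ker(Y^{\otimes p}\to\bar Y^{\otimes p})$. The quotient $\Lambda/Z^{\otimes p}$ is filtered by objects induced from the groups $S_i\times S_{p-i}$ with $0<i<p$. These groups have order prime to $p$. Therefore
$$\hat H^0(S_p,\mathrm{Lie}_p\otimes Z^{\otimes p})\cong\hat H^0(S_p,\mathrm{Lie}_p\otimes\Lambda).$$

By right exactness of coinvariants, an element of $\ker\theta$ is a norm from $\mathrm{Lie}_p\otimes\Lambda$. By the isomorphism above, it is a norm from $\mathrm{Lie}_p\otimes Z^{\otimes p}$. So it comes from $\mathrm{FOLie}_p(Z)$, and it vanishes in $S^pZ$.

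But $R_p(Z)$ surjects onto $Q_p(Z)\ne0$, by Lemma 3.2. Hence $\ker\theta\ne R_p(Z)$, and $\theta\ne0$. This proves **Theorem B(3)**. ∎
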